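\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand\G{\vec G}
\newcommand\vA{\vec A}
\newcommand\vD{\vec D}
\newcommand\vX{\vec X}
\newcommand\vU{\vec U}
\newcommand\vJ{\vec J}
\newcommand\SIGMA{\vec\sigma}
\newcommand\PSI{\vec\psi}
\newcommand\MU{\vec\mu}
\newcommand\PI{\vec\pi}
\newcommand\GAMMA{\vec\gamma}
\newcommand\cB{\mathcal B}
\newcommand\cP{\mathcal P}
\newcommand\cPcent{\cP_*^2(\Omega)}
\newcommand\Erw{\mathrm E}
\newcommand\Po{\mathrm{Po}}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\dinf{d_{\mathrm{inf}}}
\newcommand\bc[1]{\left({#1}\right)}
\newcommand\brk[1]{\left[{#1}\right]}
\newcommand\bck[1]{\left\langle{#1}\right\rangle}
\newcommand\KL[2]{D_{\mathrm{KL}}\bc{{#1}\,\|\,{#2}}}

\newtheorem{definition}{Definition}[section]
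\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}

\begin{document}

\title{The mutual information of planted factor graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a [Advances in Mathematics 2018] proved that the mutual information between a sparse random factor graph and the assignment planted in it is given by the variational formula of the cavity method.
We give a short, self-contained proof of their theorem.
We regard the graph as the output of a Poisson channel and compute a relative entropy in place of a free energy.
The chain rule and one exact sum rule then replace the reweighted models, contiguity, concentration inequalities and graph couplings of the original argument.
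The proof needs only two of the three original hypotheses and yields an error term $O((\ln n/n)^{1/3})$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_intro}

\noindent
Community detection, the decoding of sparse graph codes and planted constraint satisfaction all ask how much a sparse random graph reveals about a hidden labelling of its vertices.
The {\em cavity method} of statistical physics offers a common answer~\cite{MM}.
It predicts that the mutual information per vertex is obtained by optimizing an explicit functional, the Bethe free energy, over probability distributions on a simplex.

Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a~\cite{CKPZ} turned this prediction into a theorem for a broad class of models.
Their plan is easy to state.
Revealing a few labels makes the others nearly independent, adding one vertex at a time gives one bound, and interpolation gives the other.
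Carrying out the plan takes much longer.
The main reason is that the argument tracks a partition function whose Gibbs measure is only approximately the posterior distribution of the labels.
To correct for this the prior is reweighted.
But the new prior depends on the number of edges, so that inserting an edge calls for a coupling of the labellings and of the graphs built on them.

The purpose of this paper is to show that these steps can be omitted.
We keep the uniform prior and the true posterior throughout, and we track the relative entropy of the graph with respect to a null model.
The increments of this quantity obey exact formulas in which the new edges are {\em independent} of the hidden labels, and these formulas already have the shape of the Bethe free energy.
The general theorem is stated in Section~\ref{Sec_general}.
First we illustrate it with an example that is not entirely covered by~\cite{CKPZ}.

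\subsection{A block model with marked edges}
Let $\vJ$ be a random variable with finitely many values in $(-1,1)$.
Choose $\SIGMA^*\in\{\pm1\}^n$ uniformly.
Then form a multigraph $\G^*$ with $\Po(dn/2)$ independent marked edges, where the edge $(x,y)$ with mark $J$ is drawn with probability proportional to $\mathrm P[\vJ=J](1+J\SIGMA^*(x)\SIGMA^*(y))$.
A constant $\vJ<0$ gives the disassortative block model with two communities, and a symmetric $\vJ$ gives noisy parity checks of length two.
Write $\Lambda(x)=x\ln x$, with $\Lambda(0)=0$, and let $I(\,\cdot\,,\,\cdot\,)$ denote mutual information.

\begin{theorem}\label{Thm_ex}
Suppose that $\Erw[\vJ^l]\leq0$ for all odd $l\geq3$. Then for all $d>0$,
\begin{align*}
\lim_{n\to\infty}\frac1nI(\SIGMA^*,\G^*)&=\frac d4\Erw[\Lambda(1+\vJ)+\Lambda(1-\vJ)]\\
&\quad-\sup_\pi\Erw\brk{\Lambda\bc{\frac12\sum_{s=\pm1}\prod_{i=1}^{\GAMMA}(1+s\vJ_i\vec z_i)}-\frac d2\Lambda(1+\vJ\vec z_1\vec z_2)}.
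\end{align*}
Here $\pi$ ranges over the distributions on $[-1,1]$ with mean zero, the $\vec z_i$ have law $\pi$, the $\vJ_i$ are copies of $\vJ$, $\GAMMA=\Po(d)$, and all these variables are independent.
\end{theorem}

\noindent
The hypotheses of~\cite{CKPZ} additionally require $\Erw[\vJ]\leq0$.
Theorem~\ref{Thm_ex} also admits models that are assortative on average, such as $\vJ=1/4$ with probability $3/4$ and $\vJ=-1/2$ otherwise.

\section{The teacher-student scheme and the information-theoretic threshold}\label{Sec_general}

\noindent
We now recall the model of~\cite{CKPZ}, state the results and compare the proof with earlier ones.

\subsection{The mutual information}
Fix a set $\Omega$ of $q<\infty$ {\em spins}, an arity $k\geq2$ and a number $d>0$.
Let $\Psi$ be a finite set of functions $\Omega^k\to(0,2)$, let $\PSI$ be drawn from a distribution $p$ on $\Psi$, and put
$$\xi=q^{-k}\sum_{\tau\in\Omega^k}\Erw[\PSI(\tau)],\qquad m_n=dn/k.$$
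A {\em factor graph} on the variable nodes $[n]=\{1,\ldots,n\}$ is a list of {\em constraints} $(y,\psi)\in[n]^k\times\Psi$.
For $\sigma\in\Omega^n$ we abbreviate $\sigma(y)=(\sigma(y_1),\ldots,\sigma(y_k))$.

\begin{definition}\label{Def_teacher}
The {\em teacher-student scheme} is the following random pair $(\SIGMA^*,\G^*)$.
\begin{description}
\item[TS1] The {\em ground truth} $\SIGMA^*$ is uniform on $\Omega^n$, and $\vec m=\Po(m_n)$ is independent of it.
\item[TS2] Given these, $\G^*$ consists of $\vec m$ independent constraints, each of which equals $(y,\psi)$ with probability proportional to $p(\psi)\psi(\SIGMA^*(y))$.
\end{description}
The {\em null model} $\G$ consists of $\vec m$ independent constraints with law $n^{-k}p(\psi)$.
\end{definition}

Let $\cP(\Omega)$ be the simplex of distributions on $\Omega$ and let $u$ be the uniform distribution.
Let $\cPcent$ be the set of distributions on $\cP(\Omega)$ with mean $u$.
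We identify the spins with the vertices of the simplex and extend every $f:\Omega^\ell\to\mathbb R$ multilinearly:
$$f(\mu_1,\ldots,\mu_\ell)=\sum_{\tau\in\Omega^\ell}f(\tau)\prod_{j=1}^\ell\mu_j(\tau_j).$$
For $h\in[k]$ we write $\psi^h(\mu;\mu_1,\ldots,\mu_{k-1})$ for the value of $\psi$ with $\mu$ in position $h$ and $\mu_1,\ldots,\mu_{k-1}$ in the other positions.
In this notation the three hypotheses of~\cite{CKPZ} are as follows.

\begin{description}
\item[SYM] $\Erw[\PSI^h(s;u,\ldots,u)]$ is the same for all $s\in\Omega$, $h\in[k]$, and thus equal to $\xi$.
\item[BAL] The map $\mu\mapsto\Erw[\PSI(\mu,\ldots,\mu)]$ is concave on $\cP(\Omega)$ and maximal at $u$.
\item[POS] Let $\pi,\pi'\in\cPcent$ and $l\geq2$. If the $\MU_j$ have law $\pi$, the $\MU_j'$ have law $\pi'$, and these and $\PSI$ are independent, then
$$\Erw\bigg[(1-\PSI(\MU_1,\ldots,\MU_k))^l+(k-1)(1-\PSI(\MU_1',\ldots,\MU_k'))^l-\sum_{h=1}^k(1-\PSI^h(\MU_1;\MU_1',\ldots,\MU_{k-1}'))^l\bigg]\geq0.$$
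\end{description}

\noindent
For $\pi\in\cPcent$ take independent variables $\GAMMA=\Po(d)$, $\PSI,\PSI_i$ with law $p$, $\vec h_i$ uniform on $[k]$ and $\MU_j,\MU_{i,j}$ with law $\pi$, and define
$$\cB(d,\pi)=\Erw\brk{\frac{\xi^{-\GAMMA}}q\Lambda\bc{\sum_{s\in\Omega}\prod_{i=1}^{\GAMMA}\PSI_i^{\vec h_i}(s;\MU_{i,1},\ldots,\MU_{i,k-1})}-\frac{d(k-1)}{k\xi}\Lambda\bc{\PSI(\MU_1,\ldots,\MU_k)}}.$$

\begin{theorem}\label{Thm_main}
If {\bf SYM} and {\bf POS} hold, then for every $d>0$,
$$\frac1nI(\SIGMA^*,\G^*)=\ln q+\frac d{k\xi q^k}\sum_{\tau\in\Omega^k}\Erw[\Lambda(\PSI(\tau))]-\sup_{\pi\in\cPcent}\cB(d,\pi)+O\bc{(\ln n/n)^{1/3}}.$$
\end{theorem}

\noindent
Letting $n\to\infty$ gives the main theorem of~\cite{CKPZ} (Theorem~2.2 there), which assumes {\bf BAL} as well.

\subsection{The information-theoretic threshold}
Condition {\bf BAL} enters only when we turn to Gibbs measures.
For a factor graph $G$ let $\mu_G(\sigma)$ be proportional to $\prod_{(y,\psi)\in G}\psi(\sigma(y))$, and let $\SIGMA_G$ be a sample from $\mu_G$.
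Set
\begin{equation}\label{eqb}
b(d)=\sup_{\pi\in\cPcent}\cB(d,\pi)-\ln q-\frac dk\ln\xi,\qquad\dinf=\inf\{d>0:b(d)>0\}.
\end{equation}
A few additional lines recover \cite[Theorem~2.6]{CKPZ}, along with the value of the limit from~\cite{PP}.

\begin{theorem}\label{Thm_threshold}
If {\bf SYM}, {\bf BAL} and {\bf POS} hold, then $\frac1n\KL{\G^*,\SIGMA^*}{\G,\SIGMA_{\G}}\to b(d)$.
The limit is zero for $d<\dinf$ and positive for $d>\dinf$.
\end{theorem}

\subsection{Discussion and related work}
The closest prior work is~\cite{CKPZ} itself, and we keep its plan.
One bound comes from the scheme of Aizenman, Sims and Starr~\cite{ASS}.
The other comes from Guerra's interpolation method~\cite{Guerra}, which was adapted to sparse graphs in~\cite{FL,PT} and to inference in~\cite{AM,Mont05}.
Both rely on pinning, which goes back to Montanari~\cite{Mont08} and to Raghavendra and Tan~\cite{RT}.
The following parts of the proof in~\cite{CKPZ} are no longer needed.
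\begin{itemize}
\item The reweighted model, its contiguity with the original one and the concentration of the free energy \cite[Sections~3.1--3.2]{CKPZ}. Our averages are conditional expectations by definition.
\item The three-graph coupling and the Wasserstein estimate for the marginals of the variables with a given planted spin \cite[Section~3.3]{CKPZ}. In the chain rule (\ref{eqChain}) new constraints choose their neighbors uniformly.
\item The couplings of ground truths and graphs along the interpolation path, and the replica expansion of the derivative \cite[Section~3.4]{CKPZ}. The derivative is given exactly by Lemma~\ref{Lemma_sum}.
\item The passage from pairwise to $\ell$-wise independence, imported from~\cite{BCO}. One telescoping sum treats all $\ell$ at once.
\end{itemize}

The tools that replace them are not new in themselves.
Lemma~\ref{Lemma_sum} is a version of the derivative formulas for Poisson channels of Guo, Shamai and Verd\'u~\cite{GSV}; see also Atar and Weissman~\cite{AW}.
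The entropy bound behind Lemma~\ref{Lemma_pin} is the correlation rounding bound of~\cite{JKR,MR,YZ}, and the centering step in that lemma follows~\cite{CKPZ}.
The summed form (\ref{eqPOS}) of {\bf POS} is the hypothesis used in~\cite{CHLMPP,PP}.
The relative entropy $\KL{\G^*}{\G}$ and its relation to the mutual information also appear in the work of Mossel, Sly and Sohn~\cite{MSS}.
Our contribution is to run the entire argument on this relative entropy, in a Poisson model where the two lemmas suffice.
Both lemmas are proved below.

Later work has extended the formula in directions that we do not pursue.
Coja-Oghlan et al.~\cite{CHLMPP} treat prescribed degrees.
Panagiotou and Pasch~\cite{PP} allow non-uniform priors and obtain rates of convergence.
They drop {\bf SYM} and the concavity in {\bf BAL}, but require the prior to maximize the function in {\bf BAL}.
Both papers build on the machinery of~\cite{CKPZ}.

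Other proofs are known in special cases.
Barbier, Chan and Macris~\cite{BCM} use adaptive interpolation for parity checks observed through an erasure channel.
Dominguez and Mourrat~\cite{DM1,DM2}, drawing on unpublished notes of Barbier and Panchenko, treat the disassortative block model with two communities.
They too work with the true posterior, and Poisson likelihoods of the form (\ref{eqL}) appear in their limiting functional.
Their argument uses the concentration of multioverlaps~\cite{BP}, which we do not need.

Finally, \cite{CKPZ} contains further results on Belief Propagation fixed points, condensation and specific models.
We do not reprove these.

\subsection{Preliminaries and notation}
From now on we assume {\bf SYM}.
The constants in $O(\,\cdot\,)$ depend only on $d,k,\Omega,\Psi,p$.
We write $\|\cdot\|$ for the $\ell^1$-norm of a vector or a signed measure, and $\lambda_\sigma\in\cP(\Omega)$ for the empirical distribution of $\sigma\in\Omega^n$.
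A variance computation gives
\begin{equation}\label{eqLLN}
\Erw\|\lambda_{\SIGMA^*}-u\|\leq\sqrt{q/n}.
\end{equation}
The function
$$\varphi(x)=\Lambda(x)-x+1$$
is non-negative and convex, with $\varphi'(x)=\ln x$.
If $X\geq0$ has mean one and $\alpha>0$, then
\begin{equation}\label{eqScale}
\Erw[\Lambda(\alpha X)]/\alpha=\Erw[\varphi(X)]+\ln\alpha,\qquad\Erw[\varphi(\alpha X)]=\alpha\Erw[\varphi(X)]+\varphi(\alpha).
\end{equation}

We normalize the weights by setting $\vec w=\PSI/\xi$, and we fix $c\geq2$ such that $\vec w$ takes values in $[1/c,c]$.
For $\pi\in\cPcent$ let $\vec f^\pi$ be the random function $s\mapsto\vec w^{\vec h}(s;\MU_1,\ldots,\MU_{k-1})$, where $\vec h\in[k]$ is uniform and the $\MU_j$ have law $\pi$, all independently.
By {\bf SYM} and multilinearity,
\begin{equation}\label{eqMeanOne}
\Erw[\vec f^\pi(s)]=1\qquad\mbox{for all }s\in\Omega.
\end{equation}
With independent copies $\vec f_i^\pi$ of $\vec f^\pi$ and fresh independent samples $\MU_j$ from $\pi$, put
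\begin{align*}
V(\pi)&=\Erw\,\varphi\bigg(\frac1q\sum_{s\in\Omega}\prod_{i=1}^{\GAMMA}\vec f_i^\pi(s)\bigg),&
S(\pi)&=\Erw\,\varphi(\vec w(\MU_1,\ldots,\MU_k)),\\
S(\pi,\pi')&=\Erw\,\varphi(\vec f^{\pi'}(\MU_1)),&
S_*&=q^{-k}\sum_{\tau\in\Omega^k}\Erw\,\varphi(\vec w(\tau)).
\end{align*}

\begin{fact}\label{Fact_norm}
The main term in Theorem~\ref{Thm_main} equals $\frac dkS_*-b(d)$, and
\begin{equation}\label{eqb2}
b(d)=\sup_{\pi\in\cPcent}\Big\{V(\pi)-\frac{d(k-1)}kS(\pi)\Big\}.
\end{equation}
Moreover, {\bf POS} implies that
\begin{equation}\label{eqPOS}
S(\pi)+(k-1)S(\pi')-kS(\pi,\pi')\geq0\qquad\mbox{for all }\pi,\pi'\in\cPcent.
\end{equation}
\end{fact}
\begin{proof}
In each of the four definitions the argument of $\varphi$ has mean one.
For $V$ this holds even given $\GAMMA$, and for $S_*$ we regard $\tau$ as uniformly random.
Hence (\ref{eqScale}), with $\alpha=q\xi^{\GAMMA}$ and with $\alpha=\xi$, gives
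$$\cB(d,\pi)=V(\pi)+\ln q+d\ln\xi-\frac{d(k-1)}k(S(\pi)+\ln\xi),\qquad\frac1{\xi q^k}\sum_\tau\Erw[\Lambda(\PSI(\tau))]=S_*+\ln\xi.$$
The first two assertions follow.
Next, $\varphi(x)=\sum_{l\geq2}(1-x)^l/(l(l-1))$ uniformly on $[0,2]$.
So dividing {\bf POS} by $l(l-1)$ and summing yields (\ref{eqPOS}) with $\PSI=\xi\vec w$ in place of $\vec w$.
Now apply the second identity in (\ref{eqScale}); the terms $\varphi(\xi)$ cancel.
\end{proof}

\section{The replica symmetric formula}\label{Sec_proof}

\subsection{Overview}\label{Sec_overview}
We set up the chain rule, state two lemmas and derive Theorem~\ref{Thm_main} from three propositions.
The lemmas and propositions are proved in the subsequent subsections.

\subsubsection{The chain rule}
An {\em observation} is a random variable $\vA$ together with a {\em reference law}, such that given $\SIGMA^*=\sigma$ the law of $\vA$ has a density $A\mapsto L_A(\sigma)$ with respect to the reference law.
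We denote by $\vA^\circ$ a sample from the reference law that is independent of everything else.
Define
$$Z_A=q^{-n}\sum_{\sigma\in\Omega^n}L_A(\sigma),\qquad\bck f_A=\frac{\sum_\sigma f(\sigma)L_A(\sigma)}{\sum_\sigma L_A(\sigma)},\qquad\Phi(\vA)=\Erw[\ln Z_{\vA}].$$
Then $Z$ is the unconditional density of $\vA$, so that $\Phi(\vA)=\Erw[\Lambda(Z_{\vA^\circ})]=\KL{\vA}{\vA^\circ}$.
We only consider observations for which this is finite.
By Bayes' rule $\bck f_{\vA}=\Erw[f(\SIGMA^*)\mid\vA]$, and in particular
\begin{equation}\label{eqTower}
\Erw\bck f_{\vA}=\Erw[f(\SIGMA^*)].
\end{equation}

Different observations are always taken to be conditionally independent given $\SIGMA^*$.
Thus a pair $(\vD,\vA)$ is an observation with the product reference law and the density $L_DL_A$.
Clearly $Z_{(D,A)}=Z_D\bck{L_A}_D$, and given $\vD$ the density of $\vA$ is $A\mapsto\bck{L_A}_{\vD}$.
Since a density has mean one under the reference law, we obtain the {\em chain rule}
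\begin{equation}\label{eqChain}
\Phi(\vD,\vA)-\Phi(\vD)=\Erw\ln\bck{L_{\vA}}_{\vD}=\Erw\,\varphi\bc{\bck{L_{\vA^\circ}}_{\vD}}\geq0.
\end{equation}

\subsubsection{Poisson observations}
From here on a {\em constraint} may be any object $a$ that carries a weight function $w_a:\Omega^n\to[c^{-2},c^2]$.
For a finite measure $\nu$ on constraints let $\vX(\nu)$ be, given $\SIGMA^*$, the Poisson process with intensity $w_a(\SIGMA^*)\dd\nu(a)$.
Its reference law is that of the Poisson process with intensity $\nu$.
We list the points of a process in random order, so $\vX(\nu)^\circ$ consists of $\Po(\|\nu\|)$ independent samples from $\nu/\|\nu\|$.
The density is
\begin{equation}\label{eqL}
L_X(\sigma)=\exp\bc{\int(1-w_a(\sigma))\dd\nu(a)}\prod_{a\in X}w_a(\sigma).
\end{equation}
The union of $\vX(\nu)$ and $\vX(\nu')$ is a copy of $\vX(\nu+\nu')$, and its density is the product of the two densities.
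We may therefore split and merge Poisson observations without changing $\Phi$ or $\bck{\,\cdot\,}$.

For an observation $\vD$ put
$$g_{\vD}(\nu)=\int\Erw\,\varphi\bc{\bck{w_a}_{\vD}}\dd\nu(a).$$
The following sum rule is behind all three of the propositions below.

\begin{lemma}\label{Lemma_sum}
Let $\vD$ be an observation and let $\nu_0,\nu_1$ be finite measures on constraints.
With $\nu_t=(1-t)\nu_0+t\nu_1$ and $\vD_t=(\vD,\vX(\nu_t))$ we have
\begin{equation}\label{eqSum}
\Phi(\vD_1)-\Phi(\vD_0)=\int_0^1\bc{g_{\vD_t}(\nu_1)-g_{\vD_t}(\nu_0)}\dd t.
\end{equation}
In particular,
\begin{align}
\Phi(\vD,\vX(\nu_1))-\Phi(\vD,\vX(\nu_0))&=O(\|\nu_1-\nu_0\|),\label{eqLip}\\
\Phi(\vD,\vX(\nu_1))-\Phi(\vD)&\geq g_{\vD}(\nu_1).\label{eqConvex}
\end{align}
\end{lemma}

\subsubsection{Pinning}
Fix an integer $T\geq1$.
Choose $\vec\theta\in\{0,\ldots,T-1\}$ and $\vec v_1,\vec v_2,\ldots\in[n]$ uniformly and independently of everything else, and let
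$$\vU_n=(\vec v_i,\SIGMA^*(\vec v_i))_{i\leq\vec\theta}.$$
Under the reference law the reported spins are independent and uniform.
Thus a pin $(v,s)$ contributes the factor $q\vec1\{\sigma(v)=s\}\leq q$ to the density.
By (\ref{eqChain}), adding a pin at a given position to any observation raises $\Phi$ by an amount between $0$ and $\ln q$.
Averaging over $\vec\theta$ and the positions, we get
\begin{equation}\label{eqPinCost}
0\leq\Phi(\vD,\vU_n)-\Phi(\vD)\leq T\ln q.
\end{equation}
At this price, the posterior at a few random variable nodes can be replaced by a product of independent samples from a distribution in $\cPcent$.
Let $\eps_n=T^{-1/2}+n^{-1/2}$.

\begin{lemma}\label{Lemma_pin}
Let $\vA$ be an observation and let $\vD=(\vA,\vU_n)$.
There is a random $\PI\in\cPcent$, determined by $\vD$, such that for all $\ell\geq0$, $K\geq1$ and $f:\Omega^\ell\to[1/K,K]$,
$$\Erw\,\varphi\bc{\bck{f(\sigma(\vec y_1),\ldots,\sigma(\vec y_\ell))}_{\vD}}=\Erw\,\varphi(f(\MU_1,\ldots,\MU_\ell))+O(\ell K^2\eps_n).$$
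Here, given $\vD$, the $\vec y_i$ are independent and uniform on $[n]$, and the $\MU_i$ are independent with law $\PI$.
\end{lemma}

\noindent
Since $\PI$ does not depend on $f$, we may average this estimate over a random $f$ that is independent of the other variables.

\subsubsection{The relative entropy}
Let $\eta_n$ be the law of a constraint $a=(y,\psi)$ of the null model, equipped with the weight $w_a(\sigma)=\psi(\sigma(y))/\xi$.
The quantity that we compute is
$$\Phi_n=\Phi(\vX(m_n\eta_n)).$$

\begin{proposition}\label{Prop_reduce}
We have $\KL{\G^*}{\G}=\Phi_n+O(\sqrt n)$ and $I(\SIGMA^*,\G^*)=m_nS_*-\Phi_n+O(\sqrt n)$.
\end{proposition}

\noindent
The next two propositions bound the mutual information from below and from above, respectively.

\begin{proposition}\label{Prop_lower}
For all $n\geq2$ and $T\geq1$ we have $\Phi_n\leq nb(d)+O(n\eps_n+T\ln n)$.
\end{proposition}

\begin{proposition}\label{Prop_upper}
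If {\bf POS} holds, then for all $n,T\geq1$ we have $\Phi_n\geq nb(d)-O(n\eps_n+T)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
With $T=\lceil(n/\ln n)^{2/3}\rceil$, Propositions~\ref{Prop_lower} and~\ref{Prop_upper} give $\Phi_n/n=b(d)+O((\ln n/n)^{1/3})$.
The theorem follows from Proposition~\ref{Prop_reduce} and Fact~\ref{Fact_norm}.
\end{proof}

\subsection{The sum rule}

\begin{proof}[Proof of Lemma~\ref{Lemma_sum}]
We differentiate $\Phi(\vD_t)=\Erw[\Lambda(Z)]$, where $Z=Z_{\vD_t^\circ}$.
Outcomes with $Z_{\vD^\circ}=0$ contribute nothing and can be ignored.
Let $x_a=\bck{w_a}_{\vD_t^\circ}$.
The parameter $t$ enters in two ways.

First, $\vX(\nu_t)^\circ$ consists of $\Po((1-t)\|\nu_0\|)$ samples from $\nu_0/\|\nu_0\|$ and $\Po(t\|\nu_1\|)$ samples from $\nu_1/\|\nu_1\|$.
For $\vec N=\Po(r)$ we have $\frac{\partial}{\partial r}\Erw[h(\vec N)]=\Erw[h(\vec N+1)-h(\vec N)]$, and one extra constraint $a$ turns $Z$ into $Zx_a$.
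Second, for a fixed list of constraints the exponential in (\ref{eqL}) gives $\partial Z/\partial t=Z\int(1-x_a)\dd(\nu_1-\nu_0)(a)$.
We may differentiate the Poisson series term by term, because $|\ln(Z/Z_{\vD^\circ})|$ grows at most linearly in the number of constraints, uniformly in $t$.
Adding the two contributions, we find
\begin{align*}
\frac{\partial}{\partial t}\Phi(\vD_t)&=\int\Erw\brk{\Lambda(Zx_a)-\Lambda(Z)+(1+\ln Z)Z(1-x_a)}\dd(\nu_1-\nu_0)(a)\\
&=\int\Erw[Z\varphi(x_a)]\dd(\nu_1-\nu_0)(a)=g_{\vD_t}(\nu_1)-g_{\vD_t}(\nu_0).
\end{align*}
The last step uses that $Z$ is the density of $\vD_t$.
This proves (\ref{eqSum}).

The bound (\ref{eqLip}) follows because $\varphi$ is bounded on $[c^{-2},c^2]$.
For (\ref{eqConvex}) take $\nu_0=0$.
Since $\bck{w_a}_{\vD}=\Erw[\bck{w_a}_{\vD_t}\mid\vD]$, Jensen's inequality gives $g_{\vD_t}(\nu_1)\geq g_{\vD}(\nu_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_reduce}]
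Let $F(\sigma)=\int w_a(\sigma)\dd\eta_n(a)=\Erw[\vec w(\lambda_\sigma,\ldots,\lambda_\sigma)]\in[1/c,c]$.
This is a polynomial in $\lambda_\sigma$ that equals $1$ at $u$.
So (\ref{eqLLN}) yields
\begin{equation}\label{eqF}
\Erw|F(\SIGMA^*)-1|=O(n^{-1/2}).
\end{equation}
Let $\eta_n^*$ be a copy of $\eta_n$ whose constraints carry the weights $w_a/F$.
These weights integrate to one for every $\sigma$.
Hence $\vX(m_n\eta_n^*)$ is exactly $\G^*$, its reference law is that of $\G$, and $\Phi(\G^*)=\KL{\G^*}{\G}$.

For any observation $\vD$, the Lipschitz continuity of $\varphi$ on $[c^{-2},c^2]$ together with (\ref{eqTower}) and (\ref{eqF}) shows that
$$g_{\vD}(\eta_n^*)-g_{\vD}(\eta_n)=O\bc{\Erw\bck{|F-1|}_{\vD}}=O(n^{-1/2}).$$
Therefore (\ref{eqSum}) gives $\Phi(\G^*)=\Phi_n+O(\sqrt n)$.

Furthermore, $I(\SIGMA^*,\G^*)=\Erw[\ln L_{\G^*}(\SIGMA^*)]-\Phi(\G^*)$ by the definition of mutual information.
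By (\ref{eqL}) and (\ref{eqF}),
$$\Erw[\ln L_{\G^*}(\SIGMA^*)]=m_n\int\Erw\,\varphi\bc{\frac{w_a(\SIGMA^*)}{F(\SIGMA^*)}}\dd\eta_n(a)=m_n\int\Erw\,\varphi(w_a(\SIGMA^*))\dd\eta_n(a)+O(\sqrt n).$$
The last integral is $S_*+O(1/n)$, because $\SIGMA^*(y)$ is uniform on $\Omega^k$ whenever $y$ has distinct entries.
\end{proof}

\subsection{The lower bound}
To prove Proposition~\ref{Prop_lower} we keep $T$ fixed, set $\Phi_{n,T}=\Phi(\vX(m_n\eta_n),\vU_n)$ and show that
\begin{equation}\label{eqASS}
\Phi_{n+1,T}-\Phi_{n,T}\leq b(d)+O(\eps_n+T/n)\qquad\mbox{for all }n\geq1.
\end{equation}
Since $\Phi_n\leq\Phi_{n,T}$ and $\Phi_{1,T}=O(T)$ by (\ref{eqPinCost}), the proposition follows by summation.

Sort the constraints on $[n+1]$ by the number of times they contain the node $n+1$.
Let $\zeta$ be $\eta_{n+1}$ conditioned on this number being one.
Under $\zeta$ the node $n+1$ occupies a uniform position, and the other $k-1$ neighbors are independent and uniform on $[n]$.
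The constraints that avoid $n+1$ contribute $m'\eta_n$ to the measure $m_{n+1}\eta_{n+1}$, where
$$m'=m_{n+1}\bc{\frac n{n+1}}^k=m_n\bc{\frac n{n+1}}^{k-1},\qquad0\leq m_n-m'=\frac{d(k-1)}k+O(1/n).$$
Those that contain $n+1$ once have mass $d(n/(n+1))^{k-1}=d+O(1/n)$, and the rest have mass $O(1/n)$.
Thus,
\begin{equation}\label{eqSplit}
\|m_{n+1}\eta_{n+1}-m'\eta_n-d\zeta\|=O(1/n).
\end{equation}

We compare both terms in (\ref{eqASS}) with $\Phi(\vD)$, where $\vD=(\vX(m'\eta_n),\vU_n)$.
Let $\PI$ be the distribution that Lemma~\ref{Lemma_pin} provides for this observation of the first $n$ spins.
If we view $\vD$ as an observation of $n+1$ spins, then $\Phi(\vD)$ is unchanged, and under $\bck{\,\cdot\,}_{\vD}$ the last spin is uniform and independent of the others.

\subsubsection{Adding constraints}
By (\ref{eqConvex}) and by Lemma~\ref{Lemma_pin} with $f=\vec w$,
\begin{equation}\label{eqEdge}
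\Phi_{n,T}-\Phi(\vD)\geq(m_n-m')g_{\vD}(\eta_n)=\frac{d(k-1)}k\Erw[S(\PI)]+O(\eps_n).
\end{equation}

\subsubsection{Adding a variable node}
We obtain $\vU_n$ from $\vU_{n+1}$ by moving each pin at $n+1$ to a uniform position in $[n]$.
On average at most $T/n$ pins move, and moving one pin changes $\Phi$ by at most $\ln q$.
Together with (\ref{eqLip}) and (\ref{eqSplit}) this shows that $\Phi_{n+1,T}=\Phi(\vD,\vX(d\zeta))+O(T/n)$.
Hence the chain rule (\ref{eqChain}) and (\ref{eqL}) yield
\begin{equation}\label{eqStar}
\Phi_{n+1,T}-\Phi(\vD)=\Erw\,\varphi\bigg(\bigg\langle e^{R}\prod_{i=1}^{\GAMMA}w_{\vec a_i}\bigg\rangle_{\vD}\bigg)+O(T/n),\qquad R(\sigma)=d\int(1-w_a(\sigma))\dd\zeta(a).
\end{equation}
Here $\GAMMA=\Po(d)$, the $\vec a_i$ have law $\zeta$, and these variables and $\vD$ are independent.

Let $\lambda$ be the empirical distribution of $\sigma(1),\ldots,\sigma(n)$.
By {\bf SYM},
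$$R(\sigma)=d\bc{1-\Erw[\vec w^{\vec h}(\sigma(n+1);\lambda,\ldots,\lambda)]}=O(\|\lambda-u\|).$$
Thus $R$ is bounded, and $\Erw\bck{|e^R-1|}_{\vD}=O(n^{-1/2})$ by (\ref{eqLLN}) and (\ref{eqTower}).
The product in (\ref{eqStar}) lies in $[c^{-\GAMMA},c^{\GAMMA}]$.
As $\varphi'=\ln$, deleting the factor $e^R$ changes the expectation by $O(\Erw[(1+\GAMMA)c^{\GAMMA}]n^{-1/2})=O(n^{-1/2})$.

Now condition on $\GAMMA$, on the normalized weight functions $\vec w_i$ of the $\vec a_i$ and on the positions $\vec h_i$ in which they contain $n+1$.
Averaging out $\sigma(n+1)$ turns the product into the function
$$f(\tau)=\frac1q\sum_{s\in\Omega}\prod_{i=1}^{\GAMMA}\vec w_i^{\vec h_i}(s;\tau_{i,1},\ldots,\tau_{i,k-1})$$
of the spins at $\ell=(k-1)\GAMMA$ independent uniform nodes of $[n]$.
Apply Lemma~\ref{Lemma_pin} to $f$ with $K=c^{\GAMMA}$.
Replacing the $\tau_{i,j}$ by independent samples from $\PI$ produces the argument of $\varphi$ in the definition of $V(\PI)$.
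Since $\Erw[\GAMMA c^{2\GAMMA}]=O(1)$, we conclude that
\begin{equation}\label{eqVertex}
\Phi_{n+1,T}-\Phi(\vD)=\Erw[V(\PI)]+O(\eps_n+T/n).
\end{equation}
Subtracting (\ref{eqEdge}) from (\ref{eqVertex}) and using (\ref{eqb2}) proves (\ref{eqASS}), and hence Proposition~\ref{Prop_lower}.\qed

\subsection{The upper bound}
To prove Proposition~\ref{Prop_upper} fix $\pi\in\cPcent$.
Let $\kappa$ be the law of the unary constraint $(\vec y,\vec f^\pi)$ with weight $\sigma\mapsto\vec f^\pi(\sigma(\vec y))$, where $\vec y\in[n]$ is uniform and independent of $\vec f^\pi$.

Consider the observation $\vX(dn\kappa)$.
By (\ref{eqMeanOne}) the exponential in (\ref{eqL}) equals one, so $Z$ factorizes over the variable nodes.
Under the reference law the factors are $n$ independent copies of $q^{-1}\sum_s\prod_{i\leq\GAMMA}\vec f_i^\pi(s)$, each with mean one.
Therefore,
\begin{equation}\label{eqStart}
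\Phi(\vX(dn\kappa))=nV(\pi).
\end{equation}

Apply Lemma~\ref{Lemma_sum} with $\vD=\vU_n$, $\nu_0=dn\kappa$ and $\nu_1=m_n\eta_n$.
For each $t$ let $\PI_t$ be the distribution that Lemma~\ref{Lemma_pin} provides for $\vD_t$.
Using that lemma with $f=\vec w$ and with $f=\vec f^\pi$, and then (\ref{eqPOS}), we get
$$g_{\vD_t}(\nu_1)-g_{\vD_t}(\nu_0)=m_n\Erw[S(\PI_t)-kS(\PI_t,\pi)]+O(n\eps_n)\geq-m_n(k-1)S(\pi)-O(n\eps_n).$$
We integrate over $t$, remove the pins at both ends by (\ref{eqPinCost}) and insert (\ref{eqStart}).
The result is
$$\Phi_n\geq n\Big(V(\pi)-\frac{d(k-1)}kS(\pi)\Big)-O(n\eps_n+T).$$
The error term is uniform in $\pi$, so Proposition~\ref{Prop_upper} follows from (\ref{eqb2}).\qed

\subsection{Proof of Lemma~\ref{Lemma_pin}}
Let $H_j\in[0,\ln q]$ be the conditional entropy of $\SIGMA^*(\vec v_{j+1})$ given $\vA$, the positions $\vec v_1,\ldots,\vec v_{j+1}$ and the spins $\SIGMA^*(\vec v_1),\ldots,\SIGMA^*(\vec v_j)$.
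Conditioning on further positions does not change $H_j$, since they are independent of all these variables.
We may take $\vec y_i=\vec v_{\vec\theta+i}$.
Write $\beta_x$ for the law of $\sigma(x)$ under $\bck{\,\cdot\,}_{\vD}$, and $\beta_{\vec y}$ for the joint law of $\sigma(\vec y_1),\ldots,\sigma(\vec y_\ell)$.

Given $\vec\theta=\theta$, each $\beta_{\vec y_i}$ has expected entropy $H_\theta$.
By the chain rule for entropy, $\beta_{\vec y}$ has expected entropy $H_\theta+\cdots+H_{\theta+\ell-1}$.
Consequently,
$$\Erw\,\KL{\beta_{\vec y}}{\beta_{\vec y_1}\otimes\cdots\otimes\beta_{\vec y_\ell}}=\frac1T\sum_{i=0}^{\ell-1}\sum_{\theta=0}^{T-1}(H_\theta-H_{\theta+i})=\frac1T\sum_{i=0}^{\ell-1}\sum_{j=0}^{i-1}(H_j-H_{T+j})\leq\frac{\ell^2\ln q}{2T}.$$
Pinsker's inequality $\|\alpha-\alpha'\|^2\leq2\KL\alpha{\alpha'}$ and Jensen's inequality now give
\begin{equation}\label{eqProduct}
\Erw\|\beta_{\vec y}-\beta_{\vec y_1}\otimes\cdots\otimes\beta_{\vec y_\ell}\|\leq\ell\sqrt{\ln q/T}.
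\end{equation}

The empirical distribution of the $\beta_x$ has mean $\bar\beta=\bck{\lambda_\sigma}_{\vD}$, which need not equal $u$.
We center it by adding mass at the vertices $s\in\Omega$ of the simplex.
With $M=\max_s\bar\beta(s)\geq1/q$ let
$$\PI=\frac1{qM}\bigg(\frac1n\sum_{x\in[n]}\delta_{\beta_x}+\sum_{s\in\Omega}(M-\bar\beta(s))\delta_s\bigg).$$
This measure has total mass one and mean $u$, so $\PI\in\cPcent$.
Given $\vD$, we can draw independent samples $\MU_i$ from $\PI$ such that $\MU_i=\beta_{\vec y_i}$ except with probability at most
$$1-\frac1{qM}\leq qM-1\leq q\bck{\|\lambda_\sigma-u\|}_{\vD}.$$
By (\ref{eqLLN}) and (\ref{eqTower}) the right hand side has expectation $O(n^{-1/2})$.
Hence (\ref{eqProduct}) yields
$$\Erw\|\beta_{\vec y}-\MU_1\otimes\cdots\otimes\MU_\ell\|=O(\ell\eps_n).$$
Finally, the map $\alpha\mapsto\varphi(\sum_\tau f(\tau)\alpha(\tau))$ on distributions on $\Omega^\ell$ has Lipschitz constant at most $K\ln K\leq K^2$.
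This proves the lemma and completes the proof of Theorem~\ref{Thm_main}.\qed

\subsection{Proof of Theorem~\ref{Thm_threshold}}
We use the notation from the proof of Proposition~\ref{Prop_reduce}.
For a factor graph $G$ with $m$ constraints let $Y_G=q^{-n}\sum_\sigma\prod_{a\in G}w_a(\sigma)$.
The observation $\G^*$ has density $L_G(\sigma)=F(\sigma)^{-m}\prod_{a\in G}w_a(\sigma)$.
So the density of $(\G^*,\SIGMA^*)$ with respect to $(\G,\SIGMA_{\G})$ is
$$q^{-n}L_G(\sigma)/\mu_G(\sigma)=Y_GF(\sigma)^{-m}.$$
By {\bf BAL} we have $F\leq1$, and hence $Y_G\leq Z_G$.
As relative entropy does not increase when we pass to marginals, we obtain from (\ref{eqF}) that
$$\Phi(\G^*)\leq\KL{\G^*,\SIGMA^*}{\G,\SIGMA_{\G}}\leq\Phi(\G^*)-m_n\Erw[\ln F(\SIGMA^*)]=\Phi(\G^*)+O(\sqrt n).$$
Propositions~\ref{Prop_reduce}--\ref{Prop_upper} thus identify the limit as $b(d)=\lim_{n\to\infty}\Phi_n/n$.
By (\ref{eqChain}), $\Phi_n$ is non-negative and non-decreasing in $d$.
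The same is therefore true of $b(d)$, and the second assertion follows from (\ref{eqb}).\qed

\section{Application}

\subsection{Proof of Theorem~\ref{Thm_ex}}
Take $\Omega=\{\pm1\}$, $k=2$ and $\PSI(s,t)=1+\vJ st$, and parametrize $\mu\in\cP(\Omega)$ by its mean $z\in[-1,1]$.
Then $\PSI(\mu_1,\mu_2)=1+\vJ z_1z_2$, so {\bf SYM} holds with $\xi=1$.
If $\vec z$ and $\vec z'$ are the means of samples from $\pi$ and $\pi'$, then the left hand side of {\bf POS} equals
$$\Erw[(-\vJ)^l]\bc{\Erw[\vec z^l]-\Erw[(\vec z')^l]}^2.$$
By assumption this is non-negative for all $l\geq2$.
The formula now follows from Theorem~\ref{Thm_main} and Fact~\ref{Fact_norm}.\qed

\end{document}
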